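\documentclass[twocolumn]{revtex4}
\usepackage{amssymb,amsmath,amsfonts,bm}

\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{All local conservation and quasi-conservation laws\\
for compressible 3D Navier-Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all local densities $q$, of any differential order, whose transport by
the 3D compressible Navier-Stokes equations cannot cross the level sets of the
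mass density $\rho$. They are $q=\nabla\rho\cdot\curl\bA+C(\rho)K|\nabla\rho|$,
where $\bA$ is any local vector and $K$ is the Gaussian curvature of the level
set. The projection $\bom\cdot\nabla\rho$ of Gibbon and Holm is the case
$\bA=\bu$, $C=0$. We also find all local conservation laws of a heat-conducting
fluid, again at any order and for any equation of state, under a condition that
holds whenever the shear viscosity is independent of $\rho$. Up to divergences
there are exactly eleven, twelve or thirteen, and we say when each case occurs.
It follows that no nonconstant local quantity is carried unchanged by the
particles of such a fluid.
\end{abstract}
\maketitle

This note sets out to classify the local conservation laws, and the local laws of
transport to which level sets of the mass density $\rho$ (isopycnals) are
impermeable, for the 3D compressible Navier-Stokes equations \cite{LL}
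\begin{align}
\rho\frac{D\bu}{Dt}&=\dv\sS-\nabla p\,,&
\sS&=2\mu\Sigma+\zeta(\dv\bu)\sI\,,\label{ns1}\\
\frac{D\rho}{Dt}&=-\rho\dv\bu\,,&
\frac{D}{Dt}&=\partial_t+\bu\cdot\nabla\,,\label{ns2}\\
\frac{De}{Dt}&=-\frac{p}{\rho}\dv\bu+Q\,.&&\label{ns3}
\end{align}
Here $\bu$ is the velocity and $\Sigma$ is the trace-free symmetric part of
$\nabla\bu$. The pressure $p$, internal energy $e$, shear viscosity $\mu>0$ and
volume viscosity $\zeta\ge0$ are arbitrary smooth functions of $\rho>0$ and the
temperature $\theta>0$, with $c_v=e_\theta>0$. We write $\nu=4\mu/3+\zeta$.

Three closures will be considered. For a \emph{heat-conducting} fluid,
\begin{equation}\label{fourier}
\rho\,Q=\sS:\nabla\bu+\dv(\kappa\nabla\theta)\,,
\end{equation}
with a smooth conductivity $\kappa(\rho,\theta)>0$. For \emph{prescribed heating},
$Q$ is any given smooth function of $t,\bx,\rho,\theta$ and $\nabla\bu$. For a
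\emph{barotropic} fluid, $p,\mu,\zeta$ depend on $\rho$ alone, and $\theta$ and
(\ref{ns3}) are dropped.

For constant viscosities, Gibbon and Holm \cite{GH} showed that the projection
$q=\bom\cdot\nabla\rho$ of the vorticity $\bom=\curl\bu$ has a current $\bJ$ with
\begin{equation}\label{imp}
\partial_tq+\dv\bJ=0\,,\qquad q\,\partial_t\rho+\bJ\cdot\nabla\rho=0\,.
\end{equation}
Transport by the pseudo-velocity $\bJ/q$ then never crosses an isopycnal, and
$\Phi(\rho)q$ is conserved, with flux $\Phi(\rho)\bJ$, for every function $\Phi$.
Their model was the impermeability theorem of Haynes and McIntyre \cite{HM} for
Ertel's potential vorticity \cite{Ertel}. We shall first find every pair
$(q,\bJ)$ that satisfies (\ref{imp}), and then every conserved density.

Put $v=(\rho,w)$ with $w=(\bu,\theta)$, and write (\ref{ns1})--(\ref{ns3}) as
$\partial_tv=F$. A function is \emph{local} if it depends smoothly on $t$, $\bx$,
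$v$ and finitely many spatial derivatives of $v$. The derivatives $\partial_t$ and
$\nabla$ act on it by the chain rule, with $\partial_tv$ replaced by $F$, while
subscripts $t,\bx,\rho,\theta$ denote partial derivatives in the explicit
arguments. As usual, an equation between local functions is an identity in all
their arguments. A local function $T$ is a \emph{conserved density} if
$\partial_tT$ is a divergence, by which we always mean the divergence of a local
vector. A density that is itself a divergence is called \emph{trivial}.

We use two groups of standard facts \cite{Olver}.

(a) The variational derivative $\Lambda=\delta T/\delta v$ of a divergence is
zero. The vanishing of $\Lambda$ is preserved by changes of the dependent and
independent variables, with $T$ transforming as a density. The linearization $H$
of any $\Lambda$ equals its formal adjoint $H^\dagger$.

(b) A local function with zero variational derivative is a divergence, and one
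with zero gradient is constant. In two independent variables, a divergence-free
local vector is the skew gradient of a local function. The homotopy formulas that
give (b) integrate along the segment from a reference field to $v$. They
therefore apply on any convex set of values of the fields and their derivatives
that contains those of a reference field, and they preserve smooth dependence on
parameters such as $t$.

Let $L$ be the linearization of $F$. If $T$ is conserved then $T_t+\Lambda\cdot F$
is a divergence, and its variational derivative gives
\begin{equation}\label{adj}
\partial_t\Lambda+L^\dagger\Lambda=0\,.
\end{equation}
Split $L$ into blocks, with index $0$ for $\rho$ and $1$ for $w$. Writing $\sim$
for the leading symbol, obtained by replacing $\nabla$ with $\bxi$, we have
\begin{align}
L_{00}&=-\bu\cdot\nabla-\dv\bu\,,\qquad
L_{01}\sim(-\rho\,\bxi^T,\,0)\,,\nonumber\\
L_{10}&\sim\frac1\rho\begin{pmatrix}(\sS_\rho-p_\rho\sI)\bxi\\ *\end{pmatrix},
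\qquad L_{11}\sim\sD(\bxi)\,,\label{blocks}\\
\sD(\bxi)&=\frac1\rho
\begin{pmatrix}\mu|\bxi|^2\sI+(\nu-\mu)\bxi\bxi^T&0\\
0&\kappa|\bxi|^2/c_v\end{pmatrix}.\nonumber
\end{align}
The entry $*$ is linear in $\bxi$ and will not be needed. For a heat-conducting
fluid $\sD(\bxi)$ is positive definite when $\bxi\ne0$. The same is true for a
barotropic fluid, where the $\theta$ entries are absent. For prescribed heating
$\kappa=0$, and the $\theta\theta$ entry of $L$ is $-\bu\cdot\nabla$ plus a term of
order zero.

We begin with (\ref{imp}). Since isopycnals are surfaces only where
$\nabla\rho\ne0$, the local functions in this part need be defined only there. For
any local $\bA$ and $\phi$, the pair
\begin{equation}\label{pair}
\begin{split}
q&=\nabla\rho\cdot\curl\bA\,,\\
\bJ&=-(\partial_t\rho)\curl\bA-(\partial_t\bA-\nabla\phi)\times\nabla\rho
\end{split}
\end{equation}
satisfies (\ref{imp}) by the product rule. The choice $\bA=\Phi(\rho)\bu$ gives
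the family in \cite{GH}. Identities of this type are well known. Bretherton and
Sch\"ar \cite{BS} gave a short derivation of the potential vorticity flux and
studied its uniqueness, Cheviakov and Oberlack \cite{CO} built infinite
hierarchies of Ertel-type laws, and the triviality of such laws is discussed in
\cite{CZ,AC}. Our concern is the converse, which to our knowledge has not been
addressed.

The pairs (\ref{pair}) do not exhaust (\ref{imp}). Let
$\bn=\nabla\rho/|\nabla\rho|$ and define
\begin{equation}\label{Gg}
G_i=\tfrac12\epsilon_{ijk}\,\bn\cdot(\partial_j\bn\times\partial_k\bn)\,,\quad
g_i=\bn\cdot(\partial_t\bn\times\partial_i\bn)\,.
\end{equation}
Then $\bG\cdot\bn=K$ is the Gaussian curvature of the isopycnal. On any open
hemisphere of values of $\bn$ the area form is the differential of a one-form
$\sigma_i(\bn)\,dn_i$. As in the Mermin-Ho relation \cite{MH}, the potentials
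$\bA=\sigma_i\nabla n_i$ and $\phi=\sigma_i\partial_tn_i$ give $\curl\bA=\bG$ and
$\partial_t\bA-\nabla\phi=\bg$ there. Hence (\ref{imp}) holds, wherever
$\nabla\rho\ne0$ and for any smooth $C(\rho)$, with
\begin{equation}\label{all}
\begin{split}
q&=\nabla\rho\cdot\curl\bA+C\,K|\nabla\rho|\,,\\
\bJ&=-(\partial_t\rho)(\curl\bA+C\bG)\\
&\quad-(\partial_t\bA-\nabla\phi+C\bg)\times\nabla\rho\,.
\end{split}
\end{equation}
Our first result is that nothing else can occur.

\smallskip\noindent
(I) \emph{For each of the three closures, every local pair $(q,\bJ)$ that
satisfies (\ref{imp}) on $\nabla\rho\ne0$ has the form (\ref{all}), with $\bA$ and
$\phi$ local on $\nabla\rho\ne0$ and with a unique function $C(\rho)$.}
\smallskip

To prove this, apply (\ref{adj}) to the conserved density $T=\Phi(\rho)q$. Its
variational derivative is a finite sum
$\Lambda=\sum_{l=0}^{s}\Phi^{(l)}(\rho)\Lambda_l$, in which the $\Lambda_l$ do not
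depend on $\Phi$. The values $\Phi^{(l)}(\rho)$ at a point are arbitrary, so the
coefficient of each of them in (\ref{adj}) vanishes. The coefficient of
$\Phi^{(s+2)}$ gives $\sD(\nabla\rho)\Lambda_s^w=0$. Thus $\Lambda_s^{\bu}=0$, and
also $\Lambda_s^\theta=0$ if $\kappa>0$. For prescribed heating, the coefficient of
$\Phi^{(s+1)}$ in the $\theta$ component is now $\Lambda_s^\theta\,D\rho/Dt$. Since
$D\rho/Dt=-\rho\dv\bu$ is nonzero on a dense set, $\Lambda_s^\theta=0$ in that case
too. The coefficient of $\Phi^{(s+1)}$ in the $\rho$ component then reduces to
$\Lambda_s^\rho\,D\rho/Dt$, so $\Lambda_s=0$. Descending in $s$, we obtain
\begin{equation}\label{null}
\frac{\delta}{\delta v}\big(\Phi(\rho)\,q\big)=0\quad\hbox{for every }\Phi\,.
\end{equation}

Next we solve (\ref{null}) on each of the six sets $\cV_\alpha$ defined by
$\pm\partial_i\rho>0$. Call $\bW$ \emph{tangent} if $\bW\cdot\nabla\rho=0$. On each
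$\cV_\alpha$, and on each nonempty intersection of them, the following hold for
local functions:
\begin{itemize}
\item[(i)] if $q$ obeys (\ref{null}), then $q=\dv\bW$ with $\bW$ tangent;
\item[(ii)] if $\bW$ is tangent and $\dv\bW=0$, then
$\bW=\nabla\phi\times\nabla\rho$;
\item[(iii)] if $\nabla\phi\times\nabla\rho=0$, then $\phi=\phi(t,\rho)$.
\end{itemize}
It is enough to treat a set on which $\partial_3\rho>0$. Take
$(y_1,y_2,r)=(x_1,x_2,\rho)$ as independent variables and $(z,w)$, with $z=x_3$, as
dependent ones. The Jacobian is $z_r=\partial_rz>0$. A tangent vector is determined
by its first two components, and
\begin{equation}\label{hodo}
\begin{split}
z_r\dv\bW&=\partial_{y_1}(z_rW_1)+\partial_{y_2}(z_rW_2)\,,\\
z_r(\nabla\phi\times\nabla\rho)_{1,2}&=(\partial_{y_2}\phi,\,-\partial_{y_1}\phi)\,.
\end{split}
\end{equation}
Regard $\partial_r^l(z,w)$, for $l=0,1,\dots$, as independent fields on the
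$y$-plane, with $t$ and $r$ as parameters, and let $\mathcal{E}_l$ be the
corresponding planar variational derivatives. By (a), equation (\ref{null})
becomes
\[
\sum_l(-\partial_r)^l\big[\Phi(r)\,\mathcal{E}_l(z_rq)\big]=0\,.
\]
Descending from the highest derivative of $\Phi$ shows that every
$\mathcal{E}_l(z_rq)$ vanishes. In view of (\ref{hodo}), statements (i)--(iii) are
now the three planar statements in (b). These apply because the set is given by
$z_r>0$, $\theta>0$ and possibly by the signs of $\partial_{y_1}z$ and
$\partial_{y_2}z$. It is therefore convex, and it contains a reference field with
$z=\pm y_1\pm y_2$ and $z_r=\theta=1$.

The pieces are joined by the usual \v{C}ech-de Rham argument \cite{BT}. The six
sets $\cV_\alpha$, their twelve nonempty double intersections and their eight
nonempty triple intersections are arranged as the vertices, edges and faces of an
octahedron. Applying (i), (ii) and (iii) in turn, with
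$\phi_{\beta\alpha}=-\phi_{\alpha\beta}$, gives
\begin{gather}
q=\dv\bW_\alpha\,,\qquad
\bW_\alpha-\bW_\beta=\nabla\phi_{\alpha\beta}\times\nabla\rho\,,\nonumber\\
\phi_{\alpha\beta}+\phi_{\beta\gamma}+\phi_{\gamma\alpha}
=d_{\alpha\beta\gamma}(t,\rho)\,.\label{cech}
\end{gather}
Let $\Gamma(t,\rho)$ be the sum of $d_{\alpha\beta\gamma}$ over the eight coherently
oriented faces. If $\Gamma=0$ then $d$ is a coboundary, because the octahedron is a
two-sphere. We may then add functions of $(t,\rho)$ to the $\phi_{\alpha\beta}$ so
that $d=0$. Take a partition of unity $\chi_\beta(\bn)$ subordinate to the
$\cV_\beta$ and put $\phi_\alpha=\sum_\beta\chi_\beta\phi_{\alpha\beta}$, so that
$\phi_\alpha-\phi_\beta=\phi_{\alpha\beta}$. The vectors
$\bW_\alpha-\nabla\phi_\alpha\times\nabla\rho$ agree on overlaps. They define one
tangent $\bW$ on the whole of $\nabla\rho\ne0$, with $q=\dv\bW$.

For any tangent $\bW$, the divergence theorem between neighbouring closed
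isopycnals gives
\begin{equation}\label{surf}
\oint\dv\bW\,\frac{dS}{|\nabla\rho|}=0\,.
\end{equation}
For the density $K|\nabla\rho|$ we may take
$\bW_\alpha=\sigma^\alpha_i\nabla n_i\times\nabla\rho$ and let $\phi_{\alpha\beta}$
depend on $\bn$ alone, so its $\Gamma$ is a constant $\Gamma_K$. This constant is
not zero, since otherwise (\ref{surf}) would give $\oint K\,dS=0$ on a spherical
isopycnal. Relations (\ref{cech}) are linear over functions of $(t,\rho)$. With
$C=\Gamma/\Gamma_K$ we conclude that $q-CK|\nabla\rho|=\dv\bW$ for one tangent
$\bW$. The vector $\bA=\nabla\rho\times\bW/|\nabla\rho|^2$ satisfies
$\bA\times\nabla\rho=\bW$, and so $q$ has the form (\ref{all}) with $C=C(t,\rho)$.

It remains to identify the current. Subtract from $\bJ$ the current in (\ref{all})
formed with these $\bA$ and $C$ and with $\phi=0$. The difference $\bW'$ is tangent
and satisfies $\dv\bW'=-C_tK|\nabla\rho|$. Equation (\ref{surf}) on a sphere forces
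$C_t=0$. By (ii) and (iii), $\bW'=\nabla\phi_\alpha\times\nabla\rho$ on $\cV_\alpha$,
for new functions $\phi_\alpha$ whose differences depend only on $(t,\rho)$. Every
one-cocycle on the octahedron is a coboundary, so the $\phi_\alpha$ can be adjusted
to agree on overlaps. This gives $\bJ$ in (\ref{all}). Finally, (\ref{surf}) and
the Gauss-Bonnet theorem show that on a closed isopycnal of Euler characteristic
$\chi$
\begin{equation}\label{GB}
\oint q\,\frac{dS}{|\nabla\rho|}=2\pi\chi\,C(\rho)\,.
\end{equation}
This fixes $C$ and completes the proof of (I).

Equation (\ref{GB}) says that the only total an impermeable density can assign to
a closed isopycnal is topological. It also limits the use of a pseudo-velocity.
Suppose that $q$ remains continuous at $\nabla\rho=0$, as $\bom\cdot\nabla\rho$
does. For $\rho=r+\epsilon^2-|\bx|^2$, the integral (\ref{GB}) over the sphere
$\rho=r$ is $O(\epsilon)$, so $C(r)=0$. Hence $q$ has a zero on every closed
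regular isopycnal, and $\bJ/q$ is undefined there. No other choice of such a
density, or of gauge, removes this defect. The curvature density $K|\nabla\rho|$
does remove it on isopycnals with $K>0$, where its pseudo-velocity is smooth.

We turn now to general conserved densities $T$, defined for all values of their
arguments. Complete lists at every order are known for incompressible flow. They
are due to Gusyatnikova and Yumaguzhin \cite{GY} in the viscous case and, recently,
to Shevyakov \cite{Shev} in the inviscid case. For compressible flow, the
classifications we know of \cite{TS,AD} concern an inviscid gas and densities of
low order or special form. The leading symbol is a standard means of excluding
higher-order laws \cite{GY,Igonin}, but here it does not suffice, because $\rho$
does not diffuse.

From here on the fluid is heat-conducting or barotropic, and we assume that, for
each $j=1,2,\dots$,
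\begin{equation}\label{nonres}
2\rho\,\mu_\rho\ne j\,\nu\quad\hbox{on a dense set of states }(\rho,\theta)\,.
\end{equation}
This holds if $\mu$ is constant or depends only on $\theta$, and more generally if
$\rho\mu_\rho<2\mu/3$, whatever $p$, $e$, $\zeta$ and $\kappa$ may be.

Linearizing (\ref{adj}) gives the operator identity
\begin{equation}\label{lyap}
\partial_tH+HL+L^\dagger H+R=0\,,\quad
H=\begin{pmatrix}h&k^\dagger\\k&M\end{pmatrix}.
\end{equation}
Here $\partial_t$ acts on the coefficients of $H$, and $R$ is the Hessian of
$\int\Lambda\cdot F\,d^3x$ with $\Lambda$ held fixed. Each term of $F$ contains at
most two derivatives in all, and at most one of them falls on $\rho$. So $R$ has
order at most two and $R_{00}$ has order at most one. The blocks of (\ref{lyap})
are
\begin{align}
&\partial_tM+ML_{11}+L_{11}^\dagger M+kL_{01}+L_{01}^\dagger k^\dagger=-R_{11},
\label{b11}\\
&\partial_tk+kL_{00}+ML_{10}+L_{01}^\dagger h+L_{11}^\dagger k=-R_{10},
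\label{b10}\\
&\partial_th+hL_{00}+L_{00}^\dagger h+k^\dagger L_{10}+L_{10}^\dagger k=-R_{00}.
\label{b00}
\end{align}

Let $N$, $n$, $m$ be the least nonnegative integers that bound the orders of $h$,
$k$, $M$. A subscript on one of these operators denotes its symbol of that degree.
If $m\ge\max(n,1)$, the terms of order $m+2$ in (\ref{b11}) give
$M_m\sD+\sD M_m=0$. As $\sD$ is positive definite, this gives $M_m=0$, a
contradiction. Thus $m\le\max(n-1,0)$. If $n\ge\max(N,1)$, the terms of order $n+2$
in (\ref{b10}) give $\sD k_n=0$, again a contradiction. Thus $n\le\max(N-1,0)$.
Moreover $N$ is even, because $h$ is scalar and self-adjoint.

Suppose that $N\ge2$, so that $n\le N-1$ and $m\le N-2$. The terms of order $N+1$
in (\ref{b10}) come only from $L_{01}^\dagger h$ and $L_{11}^\dagger k$, and by
(\ref{blocks}) they give
\begin{equation}\label{slave}
k_{N-1}=-\frac{\rho^2h_N}{\nu|\bxi|^2}\begin{pmatrix}\bxi\\0\end{pmatrix}.
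\end{equation}
The left side is a polynomial in $\bxi$, and $|\bxi|^2$ is irreducible. Therefore
$|\bxi|^2$ divides $h_N$. In (\ref{b00}) we have
$hL_{00}+L_{00}^\dagger h=[\bu\cdot\nabla,h]-h\circ\dv\bu$. The last two terms on the
left each have the degree-$N$ symbol
$\rho h_N\,\bxi\cdot(\sS_\rho-p_\rho\sI)\bxi/(\nu|\bxi|^2)$, by (\ref{slave}). The
terms of order $N$ thus give the transport equation
\begin{equation}\label{ray}
\frac{Dh_N}{Dt}-\xi_l(\partial_iu_l)\frac{\partial h_N}{\partial\xi_i}
+\Big(\frac{4\rho\mu_\rho}{\nu}\frac{\bxi\cdot\Sigma\bxi}{|\bxi|^2}
+\lambda\Big)h_N=0\,,
\end{equation}
where $\lambda=2\rho(\zeta_\rho\dv\bu-p_\rho)/\nu-\dv\bu$ does not depend on $\bxi$.

Write $h_N=|\bxi|^{2j}P$, where $P$ is a polynomial in $\bxi$ with local
coefficients and $j\ge1$ is as large as possible. Substitute this in (\ref{ray})
and divide by $|\bxi|^{2j-2}$. Since
$\xi_i\xi_l\partial_iu_l=\bxi\cdot\Sigma\bxi+|\bxi|^2\dv\bu/3$, we find
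\begin{equation}\label{mod}
(2\rho\mu_\rho-j\nu)\,(\bxi\cdot\Sigma\bxi)\,P\equiv0\pmod{|\bxi|^2}\,.
\end{equation}
A nonzero trace-free quadratic form is not a multiple of $|\bxi|^2$. So $|\bxi|^2$
divides $P$ wherever $\Sigma\ne0$ and $2\rho\mu_\rho\ne j\nu$. By (\ref{nonres})
this set is dense, and by continuity $|\bxi|^2$ divides $P$ everywhere. This
contradicts the choice of $j$.

Hence $N=n=m=0$. The vector $\Lambda$ then depends only on $(t,\bx,v)$, and it is a
gradient in $v$ because $H$ is symmetric. By (b), \emph{every conserved density
equals a function $T(t,\bx,v)$ plus a divergence}.

Such functions can be found explicitly. Let $E=\rho(e+|\bu|^2/2)$, and let $a$,
$\bb$, $c$ be the derivatives of $T$ with respect to the variables $\rho$,
$\rho\bu$, $E$. For a barotropic fluid, set $c=0$ throughout. Up to a divergence,
$\partial_tT$ equals
\begin{align}
\cL={}&T_t+\rho\bu\cdot\nabla a+(\rho\bu\bu^T+p\sI-\sS):\nabla\bb\nonumber\\
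&+\big((E+p)\bu-\sS\bu-\kappa\nabla\theta\big)\cdot\nabla c\,,\label{lag}
\end{align}
and $T$ is conserved exactly when $\delta\cL/\delta v=0$. For the second
derivatives in $\delta\cL/\delta v$ to cancel, the part of $\cL$ quadratic in
$\nabla v$ must vanish whenever $\partial_iv=\xi_iv'$, for any unit vector $\bxi$
and any $v'=(\rho',\bu',\theta')$. Let $\bb'$ and $c'$ be the derivatives of $\bb$
and $c$ in the direction $v'$, and put $\bet=\bb'+c'\bu$. The condition reads
\[
\mu\,\bet\cdot\bu'+\kappa\,c'\theta'
+(\nu-\mu)(\bet\cdot\bxi)(\bu'\cdot\bxi)=0\,.
\]
Taking $\bxi\perp\bu'$ shows that the first two terms sum to zero. The third then
vanishes for all $\bxi$, and $\nu>\mu$, so $\bet=0$ whenever $\bu'\ne0$. By
linearity $\bet=0$ for all $v'$. Then $c'\theta'=0$ for all $v'$, whence $c'=0$ and
$\bb'=0$. Consequently
\begin{equation}\label{form}
T=f(t,\bx,\rho)+\rho\bu\cdot\bb(t,\bx)+c(t,\bx)E\,.
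\end{equation}

With this form, the term $\rho\bu\cdot\nabla a$ in (\ref{lag}) may be replaced, up
to a divergence, by $\bu\cdot f_{\bx}-(\rho f_\rho-f)\dv\bu$. Then $\cL$ contains no
$\nabla\rho$, so it must be independent of $\rho$. Its terms cubic in $\bu$ give
$\nabla c=0$. Its terms quadratic in $\bu$ give
$\partial_ib_l+\partial_lb_i=-\dot c\,\delta_{il}$, that is,
\begin{equation}\label{killing}
\bb=-\tfrac12\dot c\,\bx+\bm{\Omega}(t)\times\bx+\bb_0(t)\,.
\end{equation}
With $\Pi=\frac32p-\rho e$ and $B=\rho f_\rho-f-\frac32\dot c\,\zeta$, what remains
is
\[
\cL=f_t-\dot c\,\Pi+\bu\cdot(f_{\bx}+\rho\bb_t)-B\dv\bu\,.
\]
This must be independent of both $\rho$ and $\theta$, which means that
\begin{equation}\label{det}
\begin{aligned}
f_{\rho\bx}&=-\bb_t\,,&\quad \rho f_{\rho\rho}&=\tfrac32\dot c\,\zeta_\rho\,,\\
f_{\rho t}&=\dot c\,\Pi_\rho\,,&\quad \dot c\,\zeta_\theta&=\dot c\,\Pi_\theta=0\,.
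\end{aligned}
\end{equation}
These conditions are also sufficient, since they make $\cL+\dv(B\bu)$ a function of
$(t,\bx)$ alone. The first and third of them give $\curl\bb_t=0$ and $\bb_{tt}=0$.
So $\bm{\Omega}$ is constant, and $\bb_0$ and $\dot c$ are affine in $t$.

If $\dot c\equiv0$, then $f=\rho(a_0-\dot{\bb}_0\cdot\bx)$ with $a_0$ constant,
apart from a trivial function of $(t,\bx)$. In that case $T$ is a combination of
the eleven classical densities
\begin{equation}\label{eleven}
\rho\,,\quad\rho\bu\,,\quad\rho\,\bx\times\bu\,,\quad\rho(\bx-t\bu)\,,\quad E\,.
\end{equation}
If $\dot c\not\equiv0$, then $\zeta$ and $\Pi$ depend only on $\rho$, and
cross-differentiation in (\ref{det}) gives
$\frac32\ddot c\,\zeta_\rho=\dot c\,\rho\,\Pi_{\rho\rho}$. Comparing powers of $t$
shows that $\Pi_{\rho\rho}=0$ and $\ddot c\,\zeta_\rho=0$. For constants $p_0$ and
$e_0$, the substitution $p\to p+p_0$, $e\to e+e_0-p_0/\rho$ leaves
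(\ref{ns1})--(\ref{ns3}) unchanged and adds $\frac52p_0-e_0\rho$ to $\Pi$. An affine
$\Pi(\rho)$ can therefore be normalized to zero. We call the equation of state
\emph{monatomic} when this is possible, so that $p=\frac23\rho e$. Conditions
(\ref{det}) are then satisfied by
\begin{align}
T_1&=2tE-\rho\,\bx\cdot\bu+3Z(\rho)\,,\quad\rho Z_\rho-Z=\zeta\,,\label{T1}\\
T_2&=t^2E-t\rho\,\bx\cdot\bu+\tfrac12\rho|\bx|^2\,,\label{T2}
\end{align}
the first for any $\zeta(\rho)$ and the second for constant $\zeta$. Subtracting
multiples of these returns us to $\dot c\equiv0$. The thirteen densities have
linearly independent $(a,\bb,c)$, so no nonzero combination of them is trivial. We
have proved our second result.

\smallskip\noindent
(II) \emph{Assume (\ref{nonres}). Modulo divergences, the conserved densities of
all orders of a heat-conducting fluid have the following basis:}
\begin{itemize}
\item \emph{the thirteen densities (\ref{eleven}), $T_1$ and $T_2$, if the equation
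of state is monatomic and $\zeta$ is constant;}
\item \emph{the twelve densities (\ref{eleven}) and $T_1$, if it is monatomic and
$\zeta$ is a nonconstant function of $\rho$ alone;}
\item \emph{the eleven densities (\ref{eleven}) in every other case.}
\end{itemize}
\emph{For a barotropic fluid the basis consists of the ten densities in
(\ref{eleven}) other than $E$.}
\smallskip

Thus a heat-conducting ideal gas with constant specific heats and viscosities has
thirteen laws if its adiabatic exponent is $5/3$, and eleven otherwise. The
densities $T_1$ (without $Z$) and $T_2$ are familiar from the inviscid monatomic
gas \cite{TS,AD}, and Xin \cite{Xin} used a functional of the type $T_2$ for
viscous flow. The term $Z$ comes from the renormalized continuity equation
\cite{Lions}. What (II) adds is that the list is complete at every order, together
with the exact conditions for each case. It makes no claim when (\ref{nonres})
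fails. The excluded relation with $j=1$ is that of Bresch and Desjardins
\cite{BD}, under which an additional entropy balance involving $\nabla\rho$ is
known. Nor does (II) extend to prescribed heating, since for $Q=0$ the product of
$\rho$ with any function of the specific entropy is conserved.

One may ask whether adding higher derivatives to $\bom\cdot\nabla\rho$ could produce
a true Ertel invariant, transported by $\bu$ itself. Under the hypotheses of (II)
it cannot: \emph{a local function $\psi$ with $D\psi/Dt=0$ is constant}. The
analogue for the incompressible Euler equations is proved in \cite{Shev}. Here,
suppose that $\psi$ takes two values $\psi_1\ne\psi_2$, and write $1=\Psi_1+\Psi_2$
with smooth $\Psi_i$ vanishing near $\psi_i$. Each $\rho\Psi_i(\psi)$ is conserved,
and its variational derivative vanishes on a nonempty open set. For a combination
of the densities in (II), $\bb$ and $c$ are polynomials in $(t,\bx)$, and $a$ is
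constant when they vanish. Both variational derivatives therefore vanish
identically. This is impossible, because their sum is the variational derivative
of $\rho$.

We end with a remark on the part played by stretching. For plane flow with
constant viscosities and constant pressure, the effective velocity
$u+\nu\rho^{-2}\partial_x\rho$, which goes back to Kanel' \cite{Kanel}, is carried
unchanged by the particles. Every density
\[
\rho\,\Psi\big(u+\nu\rho^{-2}\partial_x\rho\big)
\]
is then conserved. By (II), the same barotropic fluid has only ten laws in three
dimensions. The difference lies in (\ref{slave}) and (\ref{ray}). Viscosity forces
the symbol $h_N$ of a higher-order law to vanish on the complex cone
$\bxi\cdot\bxi=0$, a cone that also enters the incompressible argument of
\cite{Shev}. The flow carries $h_N$ along while it stretches the wave vector $\bxi$.
In one dimension stretching only rescales $\bxi$. In three, any nonzero $\Sigma$
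deforms the cone, and this is the obstruction recorded in (\ref{mod}).

\end{document}
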